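# On Feller's test and the martingale property for rough stochastic Volterra equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondi and Pulido (2024) give a Feller test for stochastic Volterra equations with nonsingular kernels, and leave open the explosion problem for the singular fractional kernel with multiplicative noise. We solve this problem for power-law noise and for noise of at most linear growth. For Hurst index $H<1/2$ and diffusion coefficient $x^\gamma$, $\gamma>1$, the critical drift is $\kappa_cx^p$ with $p=1+(\gamma-1)(1+\frac1{2H})$. The constant $\kappa_c$ is finite and has the sign of $\frac1{1-2H}-\gamma$, and the critical drift itself does not cause explosion. For noise of linear growth the criterion is a fractional Osgood test. We deduce necessary and sufficient conditions for the martingale property in four rough volatility models, which include a conjecture of Sepp and Rakhmonov (2026).

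## 1 Introduction

Explosion of stochastic Volterra equations has become a practical question in rough volatility modelling (Gassiat (2019), Guyon, Jeannin and Jourdain (2026), Sepp and Rakhmonov (2026)). It decides whether the volatility exists on a given horizon and, after a change of measure, whether the stock price is a true martingale. We study it for

$$X_t=x_0+\int_0^tK(t-s)\big(b(X_s)\,ds+\sigma(X_s)\,dW_s\big),\qquad K(t)=\frac{t^{\alpha-1}}{\Gamma(\alpha)},\tag{1.1}$$

where $x_0>0$, $\alpha=H+\frac12$ and $0<H<\frac12$.

For diffusions ($H=\frac12$) the answer is the test of Feller (1952). Martingale criteria based on explosion were obtained by Sin (1998), Lions and Musiela (2007), Mijatović and Urusov (2012), and Bernard, Cui and McLeish (2017). For $H<\frac12$ the solution is neither Markov nor a semimartingale, so the scale function is not available. Bondi and Pulido (2024) treat nonsingular kernels. For the fractional kernel they report an Osgood criterion under additive noise, and describe the multiplicative case as "completely open". Gassiat (2019) relies on additive noise. Guyon, Jeannin and Jourdain (2026) prove explosion under multiplicative noise for smooth kernels, and expect their results to extend to rough ones. Sepp and Rakhmonov (2026) conjecture such an extension for their log-normal model.

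The analogous problem for the stochastic heat equation is older. Without drift it was settled by Mueller (1991, 2000), Mueller and Sowers (1993) and Salins (2023). Results with drift are due to Salins (2024), Joseph and Ovhal (2025), and Salins and Zhang (2026). We borrow two ideas from this literature: controlling the solution by the quadratic variation of a total mass, and producing explosion by repeated rescaling.

We prove two tests. First, Theorem 4.1 treats $\sigma(x)=\eta x^\gamma$ for every $\gamma>1$. It finds the critical power of the drift, shows that there is a single critical constant, determines its sign, and decides the critical case. For diffusions and $\eta=1$ the critical drift is always $\frac12x^{2\gamma-1}$. Rough noise suppresses much stronger drifts as long as $\gamma\le1/(1-2H)$, and beyond this value it overcomes even superlinear mean reversion. Second, Theorem 4.2 gives an Osgood test when $\sigma$ grows at most linearly. As examples, we prove the conjecture of Sepp and Rakhmonov, show that the quadratic rough Heston price is a strict local martingale, and classify the rough power-law and $3/2$ models.

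Section 2 contains the setting and some lower bounds. Section 3 classifies the self-similar equation. The two tests are in Section 4, the examples in Section 5, and open questions in Section 6. Two standard lemmas are proved in Appendix A.

## 2 Comparison and lower bounds

### 2.1 Probabilistic setup

We work on a filtered probability space satisfying the usual conditions and carrying a Brownian motion $W$. Except in Section 5.4, we assume that

$$b,\sigma\text{ are locally Lipschitz on }[0,\infty),\qquad b(0)\ge0=\sigma(0),\qquad\sigma>0\text{ on }(0,\infty).$$

The letters $c,C$ denote positive constants that may change from line to line. Put

$$L(t)=\frac{t^{-\alpha}}{\Gamma(1-\alpha)},\qquad\nu=-L',\qquad\ell(t)=\int_0^tL(s)\,ds,\qquad(k\star\varphi)_t=\int_0^tk(t-s)\varphi_s\,dW_s.$$

With $*$ denoting ordinary convolution, $K*L=1$.

A *source* is an $\mathcal F_0$-measurable function $f\ge0$, continuous on $(0,\infty)$ and integrable at $0$, such that $K*f$ extends continuously to $0$. We consider

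$$X=K*f+K*b(X)+K\star\sigma(X).\tag{2.1}$$

Equation (1.1) has source $x_0L$. For $x<0$ set $b(x)=b(0)$ and $\sigma(x)=0$. Truncation and Picard iteration give a unique continuous strong solution up to $\zeta=\lim_k\zeta_k$, where $\zeta_k=\inf\{t:|X_t|\ge k\}$ (see Zhang (2010) and Abi Jaber, Larsson and Pulido (2019)). **We set $X_t=\infty$ for $t\ge\zeta$.**

By the stochastic Fubini theorem, (2.1) is equivalent on $[0,\zeta)$ to

$$M_t:=(L*X)_t=\int_0^t\big(f(s)+b(X_s)\big)ds+\int_0^t\sigma(X_s)\,dW_s.\tag{2.2}$$

Let $\tau$ be a stopping time. Subtracting (2.2) at $\tau$ from (2.2) at $\tau+u$ shows that, on $\{\tau<\zeta\}$, the process $X_{\tau+\cdot}$ solves (2.1) with the shifted Brownian motion and the source

$$f_\tau(u)=f(\tau+u)+\int_0^\tau\nu(\tau+u-s)X_s\,ds.\tag{2.3}$$

This is a form of the Markov property of Abi Jaber and El Euch (2019).

The next lemma is of a known type (Cañadas and Friesen (2024), Alfonsi (2025)).

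**Lemma 2.1.** *Solutions of (2.1) are non-negative. Let $X,X'$ solve (2.1) with the same $\sigma$ and $W$, and with data $(f,b)$ and $(f',b')$. If $f'(s)+b'(x)\le f(s)+b(x)$ for all $x\ge0$ and $0<s\le T$, then $X'\le X$ on $[0,T]$.*

**Lemma 2.2.** *Let $\varphi$ be bounded, progressive and zero after a fixed time. For $q>\max(\frac1H,\frac1{1-\alpha})$,*

$$\mathbb E\sup_t|(K\star\varphi)_t|^q\le C_q\,\mathbb E\Big[\int|\varphi|^q\,ds+\Big(\int\varphi^2\,ds\Big)^{q/2}\Big].\tag{2.4}$$

*If $|\varphi|\le B$ and $\int\varphi^2\,ds\le A$, then for every $q\ge1$*

$$\mathbb E\sup_t|(K\star\varphi)_t|^q\le C_q\big(B^{1-2H}A^H\big)^q.\tag{2.5}$$

### 2.2 Reaching high levels

Let $c_0=\nu(2)/4$. By (2.3), for $t/4\le s<\zeta$,

$$X\ge h\text{ on }[s-t/4,s]\quad\Longrightarrow\quad f_s\ge c_0ht^{-\alpha}\text{ on }(0,t].\tag{2.6}$$

**Lemma 2.3.** *There is $c_1>0$, and for each $\varrho\ge1$ a constant $B$, with the following property. Suppose that*

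$$b\ge-\tfrac12c_0ht^{-\alpha}\ \text{ and }\ \sigma\le\delta ht^{-H}\ \text{ on }[0,Bh],\qquad b\ge Bht^{-\alpha}\ \text{ on }[c_1h,Bh].$$

*Then, for every $q\ge1$, on the event $\{X\ge h\text{ on }[s-t/4,s]\}$,*

$$P\big(X\ge\varrho h\text{ on }[s+t/4,s+t]\mid\mathcal F_s\big)\ge1-C_q\delta^q.$$

*Proof.* Put

$$\omega=\int_0^{1/8}K(u)\,du,\qquad c_1=\frac{c_0\omega}4,\qquad B_0=\frac{\varrho+c_1}\omega,\qquad B=\frac{c_0+B_0}{\Gamma(1+\alpha)}+2c_1>B_0.$$

We may assume $s<\zeta$. By (2.6) and Lemma 2.1, $X_{s+\cdot}$ dominates on $[0,t]$ the solution $X'$ with source $c_0ht^{-\alpha}$ and drift $b\wedge B_0ht^{-\alpha}$. Let $I$ be the stochastic convolution in the equation for $X'$, with its integrand cut off at time $t$ or when $X'$ reaches $Bh$. By (2.5), $\sup|I|\le c_1h$ with probability at least $1-C_q\delta^q$.

On this event $X'$ stays below $Bh$ on $[0,t]$. Source plus drift is then at least $\frac12c_0ht^{-\alpha}$, so $X'\ge(\frac12c_0\omega-c_1)h=c_1h$ on $[t/8,t]$. The drift therefore equals $B_0ht^{-\alpha}$ on that interval, and $X'\ge(B_0\omega-c_1)h=\varrho h$ on $[t/4,t]$. ∎

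The drift before time $s$ played no role in this proof.

**Lemma 2.4.** *Let $h>0$ and $0<t_1<t_2$.*

*(i) Let $h_0>0$ and $0<s_0<s<t_1$. There are $\Lambda$ and a compact interval $D\subset(0,\infty)$ such that the following holds, whatever the drift before time $s$. If the drift after time $s$ is a function $\tilde b\ge b$ with $\tilde b\ge\Lambda$ on $D$, then*

$$P\big(X\ge h\text{ on }[t_1,t_2]\mid\mathcal F_s\big)\ge\tfrac12\quad\text{on }\{X\ge h_0\text{ on }[s_0,s]\}.$$

*(ii) If $f>0$, the solution of (2.1) satisfies $P(X\ge h\text{ on }[t_1,t_2])>0$.*

*Proof.* (i) Use Lemma 2.3 at level $h_0$, with $\varrho=1\vee h/h_0$ and a small $t$. Its hypotheses hold with $\delta=Ct^H$ if we take $\Lambda=Bh_0t^{-\alpha}$ and $D=[c_1h_0,Bh_0]$. Apply it at the times $s+jt/2$, $j\ge0$. Each success provides the hypothesis for the next step. After $O(1/t)$ steps the interval $[t_1,t_2]$ is covered, and each step fails with probability $O(t^{qH})$. Take $q>1/H$ and $t$ small.

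(ii) Since $f>0$, the path of $X$ does not vanish identically on $[0,t_1)$. Hence $\{X\ge h_0\text{ on }[s_0,s]\}$ has positive probability for some $h_0$ and $s_0<s<t_1$. Choose a Lipschitz function $u\ge0$, compactly supported in $(0,\infty)$, such that $\tilde b=b+\sigma u\ge\Lambda$ on $D$. As $u$ is bounded, Girsanov's theorem gives an equivalent measure under which the drift on $[s,t_2+1]$ is $\tilde b$. Now apply (i). ∎

## 3 Classification of the self-similar equation

For $\gamma>1$ define

$$a=\frac{\gamma-1}H,\qquad p=1+a\alpha,\qquad\mu=2\gamma-p=p-a=1-a(1-\alpha),\qquad\gamma_*=\frac1{1-2H}.$$

The number $\mu$ has the sign of $\gamma_*-\gamma$.

Let $\mathrm E(\kappa)$ denote equation (2.1) with $b(x)=\kappa x^p$ and $\sigma(x)=x^\gamma$. It has a scaling property: if $X$ solves $\mathrm E(\kappa)$ with source $f$, then $hX_{h^at}$ solves it with source $h^pf(h^at)$ and a rescaled Brownian motion.

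Let $X^\kappa$ be the solution of $\mathrm E(\kappa)$ with source $f\equiv1$. We call $\kappa$ *explosive* if $X^\kappa$ explodes with positive probability. By Lemma 2.1, any number larger than an explosive one is explosive.

### 3.1 Changing the drift and the source

**Lemma 3.1.** *Let $\sigma(x)=x^\gamma$.*

*(i) If $\kappa$ is explosive, $b(x)\ge\kappa x^p-C$ and $f>0$, then $P(\zeta<T)>0$ for every $T>0$.*

*(ii) If $\kappa$ is not explosive, $b(x)\le\kappa x^p+C$ and $f=x_0L$, then $\zeta=\infty$ a.s.*

*Proof.* (i) By scaling, the solution of $\mathrm E(\kappa)$ with a large constant source $\Lambda$ explodes before $T/2$ with positive probability. By Lemma 2.4(ii) and (2.6), with positive probability either $\zeta\le T/2$ or $f_{T/2}\ge\Lambda+C$ on $(0,T]$. Apply Lemma 2.1 from time $T/2$.

(ii) Suppose that $P(\zeta<T)>0$. For large $x$ we have $xL\ge x_0L+C$ on $(0,T]$, so $\mathrm E(\kappa)$ with source $xL$ can explode. By scaling, it can explode before time $1$ if $x$ is large enough. If $X^\kappa$ is finite and at least $h$ on $[1,2]$, then its source at time $2$ satisfies

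$$f_2(u)\ge h\big(L(u)-L(u+1)\big)\ge h(1-2^{-\alpha})L(u),\qquad0<u\le1.$$

Lemmas 2.4(ii) and 2.1, with $h$ large, show that $\kappa$ is explosive. ∎

### 3.2 A substitute for the scale function

In this subsection $X$ solves (2.1) with $f\equiv1$ or $f=x_0L$. For $\lambda>0$ put

$$L_\lambda(s)=\int_0^\infty e^{-\lambda u}\nu(s+u)\,du,\qquad Y^\lambda=L_\lambda*X.$$

The function $(L-L_\lambda)(s)=\int_0^\infty(1-e^{-\lambda u})\nu(s+u)\,du$ equals $\lambda^\alpha$ at $0$, vanishes at infinity, and has derivative $-\lambda L_\lambda$. Hence $\int_0^\infty L_\lambda=\lambda^{\alpha-1}$, and $Y^\lambda$ is a semimartingale with

$$dY^\lambda=dM+(\lambda Y^\lambda-\lambda^\alpha X)\,dt.\tag{3.1}$$

We have $0\le Y^\lambda\le M$. Moreover $Y^\lambda$ decreases in $\lambda$, while $\lambda Y^\lambda$ increases in $\lambda$ because $\nu$ is decreasing.

For $n\ge0$ let $h_n=2^n$ and $y_n=h_n^{-\mu}Y^{h_n^a}$. Then

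$$y_n\le k2^{-n}\text{ on }[0,\zeta_k],\qquad2^{-p}y_n\le y_{n+1}\le2^{-\mu}y_n.\tag{3.2}$$

Also $L_1(s)\ge e^{-1}(L(s)-L(s+1))$, so $L\le C_TL_1$ on $(0,T]$. At each time $t<T\wedge\zeta$ we are therefore in one of two cases.

- Case (1): $y_0<1$. Then $M\le C_T$.
- Case (2): $y_0\ge1$. Then the last index $N$ with $y_N\ge1$ satisfies $1\le y_N\le2^p$.

Define

$$g(y)=\exp\Big(-\frac{y^{2-2\gamma}}{\gamma-1}\Big),\qquad\psi(y)=\int_0^yg(z)\,dz,\qquad U_n=h_n^\mu\psi(y_n).$$

Note that $0\le U_n\le M$, and that $g'(y)=2y^{1-2\gamma}g(y)$ is bounded.

**Lemma 3.2.** *On $[0,\zeta)$,*

$$dU_n=g(y_n)\,dM+D_n\,dt+\tfrac12h_n^{-\mu}g'(y_n)\big(\sigma^2(X)-X^{2\gamma}\big)dt,$$

*where*

$$D_n\ge\frac1{2\gamma}\Big(h_n^p\,y_ng(y_n)+\tfrac12h_n^{-\mu}g'(y_n)X^{2\gamma}\Big).\tag{3.3}$$

*Proof.* Itô's formula and (3.1) give the identity with

$$D_n=h_n^p\Big(g(y_n)(y_n-x)+\tfrac12g'(y_n)x^{2\gamma}\Big),\qquad x=X/h_n.$$

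This vanishes if $y_n=0$. Otherwise it equals $h_n^py_ng(y_n)(1-z+z^{2\gamma})$ with $z=x/y_n$. Young's inequality $z\le1-\frac1{2\gamma}+\frac1{2\gamma}z^{2\gamma}$ yields $1-z+z^{2\gamma}\ge\frac1{2\gamma}(1+z^{2\gamma})$, which is (3.3). ∎

**Lemma 3.3.** *Suppose that $\sigma(x)\le C(1+x^{\gamma_*})$ and $b\le C(1+\sigma^2)$. Then $\int_0^\zeta\sigma^2(X_s)\,ds=\infty$ a.s. on $\{\zeta<\infty\}$.*

*Proof.* Let $\Phi_t=\int_0^t(1+\sigma^2(X_s))\,ds$ and fix $T,A>0$. The events $E_k=\{\zeta\le T,\ \Phi_\zeta-\Phi_{\zeta_k}<A\}$ increase to $E=\{\zeta\le T,\ \Phi_\zeta<\infty\}$. Let $\tau$ be the first time that $\Phi-\Phi_{\zeta_k}$ reaches $A$. For large $h$ put $\varphi=\sigma(X)\mathbf 1_{(\zeta_k,\,\zeta_h\wedge\tau\wedge T]}$.

Split the integrals in (2.1) at $\zeta_k$. The source term and the integrals over $[0,\zeta_k]$ are bounded on $[0,T]$ by a finite random variable $\xi$ that does not depend on $h$. For the remaining drift, use $K*u\le C\|u\|_\infty^{1-\alpha}\|u\|_1^\alpha$ and $2\gamma_*(1-\alpha)=1$. On $E_k$ we obtain

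$$h=X_{\zeta_h}\le\xi+ChA^\alpha+\sup|K\star\varphi|.$$

By (2.5), $\mathbb E\sup|K\star\varphi|\le ChA^H$. For small $A$ it follows that $P(E_k)\le P(\xi>h/4)+CA^H$. Let $h\to\infty$, then $k\to\infty$, then $A\to0$. This gives $P(E)=0$. ∎

**Proposition 3.1.** *Let $1<\gamma<\gamma_*$. There is $\kappa_0=\kappa_0(H,\gamma)>0$ such that $\zeta=\infty$ a.s. whenever*

$$x^{2\gamma}-C\le\sigma^2(x)\le C(1+x^{2\gamma_*}),\qquad b(x)\le\kappa_0x^p+C.$$

*Proof.* Here $\mu>0$, that is, $p<2\gamma$. Fix $0<\theta<\mu\min(1,2\gamma-2)$ and let $w_n=(1-2^{-\theta})2^{-\theta n}$. Define

$$V=\sum_{n\ge0}w_n(M-U_n)\ge0,\qquad G=\sum_{n\ge0}w_n\big(1-g(y_n)\big)\in[0,1].$$

By (3.2), $g(y_n)$ and $g'(y_n)$ decay faster than exponentially in $n$, uniformly on $[0,\zeta_k]$. So Lemma 3.2 may be summed over $n$, and the drift of $V$ is at most

$$\kappa_0GX^p-\sum_nw_nD_n+C+f.\tag{3.4}$$

In Case (2), (3.2) gives $y_n\ge2^{\mu(N-n)}$ for $n\le N$. Since $1-g(y)\le Cy^{2-2\gamma}$,

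$$G\le C\sum_{n\le N}w_n2^{-\mu(2\gamma-2)(N-n)}+\sum_{n>N}w_n\le C_2w_N.$$

By (3.3) and $p<2\gamma$,

$$D_N\ge c_2h_N^p\big(1+(X/h_N)^{2\gamma}\big)\ge c_2X^p.$$

The constants $c_2,C_2$ depend only on $H$ and $\gamma$. Take $\kappa_0=c_2/C_2$. Then (3.4) is at most $C+f$.

In Case (1), $M\le C_T$. Since $x^p=o(\sigma^2(x))$, (3.4) is at most $C+f+\frac18e^{-M}\sigma^2(X)$.

In both cases the drift of $1-e^{-M}$ is

$$e^{-M}\big(f+b(X)-\tfrac12\sigma^2(X)\big)\le C+f-\tfrac14e^{-M}\sigma^2(X).$$

Adding these bounds, we find for all stopping times $\tau\le T\wedge\zeta_k$ that

$$\mathbb EV_\tau+\frac18\,\mathbb E\int_0^\tau e^{-M}\sigma^2(X)\,dt\le C,\tag{3.5}$$

with $C$ independent of $\tau$ and $k$.

From $Y^\lambda\le M$ we get

$$M-U_n\ge h_n^\mu\int_0^{M/h_n^\mu}(1-g(z))\,dz\ge c\min(M,h_n^\mu).$$

Thus $V\ge c\sum_nw_n\min(M,h_n^\mu)$, which tends to infinity with $M$ because $\theta<\mu$. Applying (3.5) at the hitting times of $M$ shows that $M$ is a.s. bounded on $[0,T\wedge\zeta)$. Then (3.5) gives $\int_0^{T\wedge\zeta}\sigma^2(X)\,dt<\infty$ a.s., and Lemma 3.3 concludes. ∎

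**Proposition 3.2.** *If $\gamma>\gamma_*$, then $\kappa=0$ is explosive. If $\gamma=\gamma_*$, then every $\kappa>0$ is explosive.*

*Proof.* Let $\gamma>\gamma_*$ and suppose that $X=X^0$ does not explode. We have $\mathbb EU_n(T\wedge\zeta_k)\le\mathbb EM_{T\wedge\zeta_k}\le T$. Lemma 3.2 then gives $\mathbb E\int_0^TD_n\,dt\le T$, so by (3.3)

$$\mathbb E\int_0^Tg'(y_n)X^{2\gamma}\,dt\le4\gamma Th_n^\mu.$$

These bounds are summable because $\mu<0$. In Case (2), $\sum_ng'(y_n)\ge g'(y_N)\ge c$. In Case (1), $e^{-M}\ge e^{-C_T}$, and Itô's formula for $1-e^{-M}$ gives $\mathbb E\int_0^Te^{-M}X^{2\gamma}\,dt\le2T$. Therefore $\mathbb E\int_0^TX^{2\gamma}\,dt<\infty$ for every $T$.

The local martingale part of $U_0$ is thus a martingale. By (3.3) and $yg(y)\ge\psi(y)$, the function $u(t)=\mathbb EU_0(t)$ satisfies $u(t)-u(s)\ge\frac1{2\gamma}\int_s^tu$. It is positive for $t>0$, so it grows exponentially. This contradicts $u(t)\le t$.

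For the second claim, recall that a continuous local martingale $Z$ with $Z_0=0$ satisfies

$$P\Big(Z_t+\tfrac\varepsilon2\langle Z\rangle_t>-1\text{ for all }t\Big)\ge1-e^{-\varepsilon},\qquad\varepsilon>0.\tag{3.6}$$

This is the maximal inequality for the stochastic exponential of $-\varepsilon Z$.

Let $\gamma=\gamma_*$, so that $p=2\gamma=1/(1-\alpha)$, and suppose that $X=X^\kappa$ does not explode. By (2.2) and (3.6), with positive probability $M_t\ge t-1+\frac\kappa2\int_0^tX^p\,ds$ for all $t$. Integration over $[0,T]$ gives

$$\int_0^T\ell(T-s)X_s\,ds\ge\frac{T^2}2-T+\frac\kappa2\int_0^T(T-s)X_s^p\,ds.$$

But

$$\ell(T-s)X_s=C\big((T-s)X_s^p\big)^{1-\alpha}\le\tfrac\kappa2(T-s)X_s^p+C_\kappa.$$

So $T/2-1\le C_\kappa$ for all $T$, which is absurd. ∎

### 3.3 A moment criterion for non-explosion

The next proof splits an integrand at each level and sums over the levels, as in the Marcinkiewicz interpolation theorem.

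**Lemma 3.4.** *There is $\varepsilon=\varepsilon(H,\gamma)\in(0,1)$ with the following property. Let $X=X^\kappa$, let $\tau\le T$ be a stopping time, and let $h_*>0$. Suppose that for each $h=h_*2^{j/a}$, $j\ge0$, there are deterministic kernels $l_h\ge0$ and $k_h$ with*

$$\|l_h\|_1\le\varepsilon h^{1-p},\qquad\|k_h\|_2\le\varepsilon h^{1-\gamma},$$

$$X\le h+l_h*X^p+k_h\star X^\gamma\quad\text{a.e. on }[0,\tau\wedge\zeta).$$

*Then $\tau<\zeta$ a.s.*

*Proof.* Fix $q_0>\max(\frac1H,\frac1{1-\alpha})$, $r=\max(\gamma q_0,2p)$ and $q>r/\gamma$. Write $\mathfrak m(F)=\mathbb E\int_0^{\tau\wedge\zeta_k}F_t\,dt$.

We have $l_h*(X^p\mathbf 1_{X\le h})\le h$. So if $X>5h$, then one of

$$l_h*(X^p\mathbf 1_{X>h}),\qquad k_h\star(X^\gamma\mathbf 1_{X>h}),\qquad k_h\star(X^\gamma\mathbf 1_{X\le h})$$

exceeds $h$. Apply Markov's inequality with exponents $1$, $2$ and $q$ respectively, followed by the Burkholder–Davis–Gundy and Young inequalities. This gives

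$$\mathfrak m(\mathbf 1_{X>5h})\le C\varepsilon\,\mathfrak m\Big(\big[(X/h)^p+(X/h)^{2\gamma}\big]\mathbf 1_{X>h}+(X/h)^{q\gamma}\mathbf 1_{X\le h}\Big).$$

Multiply by $h^r$ and sum over $j$. Since $\max(p,2\gamma)<r<q\gamma$, we get

$$\mathfrak m(X^r)\le(5h_*)^rT+C\varepsilon\,\mathfrak m(X^r),$$

where $C$ depends only on $H$ and $\gamma$. As $X\le k$ on $[0,\zeta_k]$, the quantity $\mathfrak m(X^r)$ is finite. If $C\varepsilon\le\frac12$, it is therefore bounded uniformly in $k$.

Return to (2.1). Bound the drift term by the Cauchy–Schwarz inequality and the stochastic term by (2.4) with exponent $q_0$. Then $\mathbb E\sup_{t\le\tau\wedge\zeta_k}X_t$ is bounded uniformly in $k$, so $P(\zeta_k\le\tau)\to0$. ∎

**Proposition 3.3.** *Sufficiently negative values of $\kappa$ are not explosive.*

*Proof.* For $w>0$ let $R_w$ solve $R_w+wK*R_w=K$. This Mittag-Leffler kernel is non-negative and has integral $1/w$ (Gripenberg, Londen and Staffans (1990), Chapter 5). By scaling, $\|R_w\|_2=Cw^{-H/\alpha}$.

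Let $\kappa<0$ and $w=|\kappa|(h/2)^{p-1}$. Then $\kappa x^p+wx\le wh/2$ for all $x\ge0$. For $X=X^\kappa$ and large $h$, variation of constants gives

$$X=R_w*(1+\kappa X^p+wX)+R_w\star X^\gamma\le h+R_w\star X^\gamma.$$

Since $\|R_w\|_2=C|\kappa|^{-H/\alpha}h^{1-\gamma}$, Lemma 3.4 applies with $\tau=T$ for every $T$, once $|\kappa|$ is large. ∎

### 3.4 The critical case

We show that explosion can be certified by an event in a bounded time window, and that the certificate survives a small decrease of $\kappa$. This strategy is familiar from percolation; see Bezuidenhout and Grimmett (1990).

Call an interval $J$ *$A$-heavy* for $X$ if $\int_JX_t\,dt>A|J|^{1-1/a}$. If $J$ is $A$-heavy, $|J|=u$ and $J\subset[s-3u,s]$ with $s<\zeta$, then (2.3) gives

$$f_s\ge\nu(4)Au^{-p/a}\quad\text{on }(0,u].\tag{3.7}$$

**Lemma 3.5.** *For each $\pi\in(0,1)$ there are $A>0$ and $u_0\in(0,\frac14]$, independent of $\kappa$, such that $\kappa$ is explosive whenever*

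$$P\big(X^\kappa\text{ has an }A\text{-heavy interval }J\subset[0,2]\text{ with }|J|\le u_0\big)>\pi.\tag{3.8}$$

*Proof.* Choose an integer $m$ with $(1-\pi/2)^m\le\frac12$. Put

$$T=3m,\qquad A=T^{p/a}/\nu(4),\qquad u_0=\min(\tfrac14,2^{-a}T),\qquad F(z)=P\Big(\sup_{[0,T]}X^\kappa<z\Big).$$

Inequality (3.8) remains true when $J$ is restricted to a suitable finite family of intervals with rational endpoints. Let $\tau$ be the first right endpoint of a heavy member of this family, and let $u$ be the length of that member.

On $\{\tau<\zeta\}$, (3.7) gives $f_\tau\ge h^p$ on $(0,Th^{-a}]$, where $h=(T/u)^{1/a}\ge2$. By comparison and scaling, $X^\kappa$ reaches $z$ by time $\tau+u$ with conditional probability at least $1-F(z/2)$. This is trivially true also on $\{\zeta\le\tau<\infty\}$. Hence

$$P\Big(\sup_{[0,3]}X^\kappa\ge z\Big)\ge\pi\big(1-F(z/2)\big).$$

Since $f_{3j}\ge1$, the same bound holds on each interval $[3j,3j+3]$, conditionally on $\mathcal F_{3j}$. Therefore

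$$F(z)\le\big(1-\pi(1-F(z/2))\big)^m.$$

In particular $F(z/2)\le\frac12$ implies $F(z)\le\frac12$. Since $F(0+)=0$, we have $F\le\frac12$ everywhere, so $P(\zeta\le T)\ge\frac12$. ∎

**Proposition 3.4.** *Sufficiently large values of $\kappa$ are explosive.*

*Proof.* Choose $h_0>0$ and $0<s_0<s<1$ with $3\pi:=P(X^0\ge h_0\text{ on }[s_0,s])>0$. Take $A,u_0$ from Lemma 3.5, and $h>Au_0^{-1/a}$. For $\kappa\ge0$ we have $X^\kappa\ge X^0$. Lemma 2.4(i), with $b=0$ and $\tilde b(x)=\kappa x^p$, gives $P(X^\kappa\ge h\text{ on }[1,2])\ge3\pi/2$ for large $\kappa$. This implies (3.8). ∎

**Proposition 3.5.** *The set of explosive $\kappa$ is open.*

*Proof.* Let $\kappa$ be explosive, and write $X=X^\kappa$, with explosion time $\zeta$. By Lemma 3.1(i), $2\pi:=P(\zeta<1)>0$. Take $A,u_0$ from Lemma 3.5. For a constant $c_3>0$ chosen in Step 1, call a dyadic interval $J$ *charged* if

$$\int_{J\cap[0,\zeta)}X_t\,dt>c_3|J|^{1-1/a}.$$

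*Step 1: a.s. on $\{\zeta<1\}$ there are arbitrarily short charged intervals.* Extend $X$ and $K$ by zero to negative times, and put

$$\bar X_t^u=\frac1u\int_{t-u}^tX_s\,ds,\qquad k^u(t)=K(t)-\frac1u\int_0^uK(t-s)\,ds.$$

Since $k^1(t)=O(t^{\alpha-2})$ at infinity, $\|k^u\|_1=Cu^\alpha$ and $\|k^u\|_2=Cu^H$. By (2.1),

$$X=\bar X^u+k^u*(1+\kappa X^p)+k^u\star X^\gamma.$$

Set $h=4c_3u^{-1/a}$. For $c_3$ small, the kernels $l_h=|\kappa||k^u|$ and $k_h=k^u$ satisfy the norm bounds of Lemma 3.4.

Let $u$ range over $2^{-j}$, $j\ge n$, where $n$ is so large that $\|k^u\|_1\le h/2$. Let $\tau$ be the minimum of $1$ and the infimum of the times before $\zeta$ at which $\bar X^u>h/2$ for one of these $u$. Lemma 3.4 gives $\tau<\zeta$. So on $\{\zeta<1\}$ there are $t<\zeta$ and $u\le2^{-n}$ with $\int_{t-u}^tX>2c_3u^{1-1/a}$. One of the two dyadic intervals of length $u$ covering $[t-u,t]$ is then charged.

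*Step 2: some charged interval is followed by favourable noise.* Let $I$ be an interval of length $u$. Solve $\mathrm E(\kappa-1)$ with constant source $\nu(4)c_3u^{-p/a}$, driven by the increments of $W$ on $I$. Call $I$ *favourable* if $[0,u]$ is $A$-heavy for this solution. By scaling and Lemma 2.4(ii), this event has a probability $\pi'>0$ that does not depend on $I$.

We claim that a.s. on $\{\zeta<1\}$ there are a charged interval $J$ of length $u\le u_0$ and a favourable interval $I=[s,s+u]\subset[0,2]$ with $J\subset[s-3u,s]$. Let $J^+$ be the dyadic interval of the same length that follows $J$. There are two possibilities.

- For infinitely many dyadic lengths $u$, some charged $J$ of length $u$ has $J^+$ ending at or after $\zeta$. Such a $J$ lies in $[\zeta-2u,\zeta+u]$. The set of these lengths is $\mathcal F_\zeta$-measurable, and the intervals $[\zeta+u,\zeta+2u]$ do not overlap. Given $\mathcal F_\zeta$, they are favourable independently with probability $\pi'$. So a.s. infinitely many of them are favourable.

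- For some $n$ with $2^{-n}\le u_0$, every charged $J$ of length at most $2^{-n}$ has $J^+$ ending before $\zeta$. Fix $n$ and select intervals $J_1,J_2,\dots$ recursively. Among the charged intervals of length at most $2^{-n}$ that end before $\zeta$, and not before the end of $J_{i-1}^+$, let $J_i$ be the first to end, taking the longest in case of a tie. This is well defined because $X$ is bounded on $[0,t]$ for $t<\zeta$, so only finitely many candidates end before $t$. The right endpoint of $J_i$ is a stopping time. Hence the probability that $J_1,\dots,J_i$ exist and none of $J_1^+,\dots,J_i^+$ is favourable is at most $(1-\pi')^i$. In the present case Step 1 shows that all $J_i$ exist. So a.s. some $J_i^+$ is favourable.

This proves the claim.

*Step 3: perturbation.* Let $\kappa_m=\kappa-1/m$. On $[0,\zeta_k]$ we have $0\le X^{\kappa_m}\le X\le k$, and the coefficients are Lipschitz on $[0,k]$. Gronwall's inequality for convolutions gives

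$$\mathbb E\int_0^{\zeta_k\wedge1}(X-X^{\kappa_m})^2\,dt\le C_km^{-2}.$$

Hence a.s. on $\{\zeta<1\}$ every charged interval is $c_3$-heavy for $X^{\kappa_m}$ when $m$ is large. Apply this to the interval $J$ of Step 2. By (3.7) and Lemma 2.1, the favourable interval $I$ is then $A$-heavy for $X^{\kappa_m}$. This is also true if $X^{\kappa_m}$ has exploded before $I$.

By Fatou's lemma, (3.8) holds for $\kappa_m$ when $m$ is large. So $\kappa_m$ is explosive. ∎

**Theorem 3.1.** *There is a real number $\kappa_c=\kappa_c(H,\gamma)$ such that $\kappa$ is explosive if and only if $\kappa>\kappa_c$. It is positive for $\gamma<\gamma_*$, zero for $\gamma=\gamma_*$, and negative for $\gamma>\gamma_*$.*

*Proof.* The first statement follows from monotonicity and Propositions 3.3–3.5. For $\gamma<\gamma_*$, Proposition 3.1 gives $\kappa_c\ge\kappa_0>0$. For $\gamma>\gamma_*$, Proposition 3.2 gives $\kappa_c<0$. For $\gamma=\gamma_*$, Proposition 3.2 gives $\kappa_c\le0$. In this case Proposition 3.1, applied to $\sigma(x)=x^{\gamma_*}$ with any exponent in $(1,\gamma_*)$, shows that $0$ is not explosive. ∎

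## 4 Tests for explosion and for the martingale property

We return to equation (1.1).

**Theorem 4.1.** *Let $\sigma(x)=\eta x^\gamma$ with $\eta>0$ and $\gamma>1$. Put*

$$p=1+(\gamma-1)\Big(1+\frac1{2H}\Big),\qquad\bar\kappa=\kappa_c(H,\gamma)\,\eta^{1+1/(2H)}.$$

*The constant $\bar\kappa$ has the sign of $\frac1{1-2H}-\gamma$, and the following hold for every $x_0>0$.*

*(i) If $b(x)\le\bar\kappa x^p+C$ for all $x\ge0$, then $\zeta=\infty$ a.s.*

*(ii) If $\liminf_{x\to\infty}b(x)/x^p>\bar\kappa$, then $P(\zeta<T)>0$ for every $T>0$.*

*(iii) If $\gamma\le\frac1{1-2H}$ and $b(x)\le C(1+x^r)$ for some $0\le r<p$, then $\zeta=\infty$ a.s.*

*Proof.* Multiplying $X$ by $\eta^{1/(\gamma-1)}$ reduces to $\eta=1$, and divides the coefficient of $x^p$ in the drift by $\eta^{\alpha/H}=\eta^{1+1/(2H)}$. Statements (i) and (ii) then follow from Theorem 3.1 and Lemma 3.1. For (iii), apply Proposition 3.1 with an exponent $\gamma'<\gamma$ so close to $\gamma$ that $1+\alpha(\gamma'-1)/H>r$. ∎

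Table 1 lists the outcome for power drifts. No case is left undecided.

| | $r<p$ | $r=p$ | $r>p$ |
|---|---|---|---|
| $1<\gamma<\gamma_*$ | never | iff $\kappa>\bar\kappa$, where $\bar\kappa>0$ | iff $\kappa>0$ |
| $\gamma=\gamma_*$ | never | iff $\kappa>0$ | iff $\kappa>0$ |
| $\gamma>\gamma_*$ | for all $\kappa$ | iff $\kappa>\bar\kappa$, where $\bar\kappa<0$ | iff $\kappa>0$ |

*Table 1: Explosion with positive probability for $\sigma(x)=\eta x^\gamma$ and $b(x)=\kappa x^r$, with $\kappa\ne0$ and $r\ge1$.*

The second test shows that noise of linear growth preserves the deterministic criterion (see Mydlarczyk (1994)).

**Theorem 4.2.** *Suppose that $\sigma(x)\le C(1+x)$. Let $\beta:[0,\infty)\to[1,\infty)$ be non-decreasing, and put*

$$\mathcal O=\int_1^\infty\frac{dx}{x\,\beta(x)^{1/\alpha}}.$$

*(i) If $\mathcal O=\infty$ and $b(x)\le C(1+x\beta(x))$, then $\zeta=\infty$ a.s.*

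*(ii) If $\mathcal O<\infty$ and $b(x)\ge x\beta(x)-C$, then $P(\zeta<T)>0$ for every $T>0$.*

*Proof.* (i) Let $h=2^n>x_0$. On $\{\zeta_h<\infty\}$, (2.3) gives $f_{\zeta_h}\le hL$, so $K*f_{\zeta_h}\le h$. Put $t_n=\varepsilon\beta(2h)^{-1/\alpha}$, and follow the equation restarted at $\zeta_h$ for a time $t_n$ or until it reaches $2h$. The drift term is at most $C\varepsilon^\alpha h$. By (2.5), the supremum of the stochastic term has conditional mean at most $C\varepsilon^Hh$. For small $\varepsilon$, therefore,

$$P(\zeta_{2h}\ge\zeta_h+t_n\mid\mathcal F_{\zeta_h})\ge\tfrac12.$$

The $t_n$ are bounded and $\sum t_n=\infty$. The conditional Borel–Cantelli lemma gives $\zeta=\infty$.

(ii) Take $c_1,B$ from Lemma 2.3 with $\varrho=2$, and put

$$h_n=2^n,\qquad t_n=\Big(\frac{2B}{c_1\beta(c_1h_n)}\Big)^{1/\alpha}.$$

The sequence $t_n$ is non-increasing and summable. For large $n$, Lemma 2.3 applies to $(h_n,t_n)$ with $\delta=Ct_n^H$, and its failure probability is at most $C_3t_n$.

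Choose a large $n_0$ with $\sum_{n\ge n_0}t_n<\min(T/2,1/(2C_3))$. By Lemma 2.4(ii), $X\ge h_{n_0}$ on $[T/4,T/2]$ with positive probability. Apply Lemma 2.3 successively at the times $T/2+\sum_{n_0\le j<n}t_j$. With conditional probability at least $\frac12$ every step succeeds, and then $\zeta<T$. ∎

Now let the discounted stock price satisfy

$$dS_t=S_t\,v(X_t)\big(\rho\,dW_t+\sqrt{1-\rho^2}\,dW_t^\perp\big),\qquad S_0=1.\tag{4.1}$$

Here $W^\perp$ is an independent Brownian motion, $|\rho|\le1$, $v$ is continuous, and $v\sigma$ is locally Lipschitz. The following reduction is known. See Sin (1998) and Bernard, Cui and McLeish (2017) for diffusions, and Lemma 3.1 of Guyon, Jeannin and Jourdain (2026) for Volterra models.

**Proposition 4.1.** *Suppose that $X$ does not explode. Let $\tilde\zeta$ be the explosion time of (1.1) with drift $b+\rho v\sigma$. Then $\mathbb ES_T=P(\tilde\zeta>T)$.*

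*Proof.* The variable $S_{T\wedge\zeta_k}$ is a probability density. Under the measure it defines, $X$ solves (1.1) with drift $b+\rho v\sigma$ up to $T\wedge\zeta_k$. Uniqueness in law gives $\mathbb E[S_T\mathbf 1_{\zeta_k>T}]=P(\tilde\zeta_k>T)$. Let $k\to\infty$. ∎

## 5 Examples of rough volatility models

We call $S$ *strict* if $\mathbb ES_T<1$ for every $T>0$.

### 5.1 Rough power-law model

Take $b(x)=\theta-\lambda x$, $\sigma(x)=\eta x^\gamma$ and $v(x)=x^\delta$, with $\theta,\lambda\ge0$, $\eta,\delta>0$ and $1\le\gamma\le\gamma_*$. This is a rough version of the power models of Lions and Musiela (2007).

**Proposition 5.1.** *The volatility does not explode. The price is a martingale if one of the following conditions holds, and is strict otherwise:*

*(a) $\rho\le0$;*

*(b) $2H\delta<\gamma-1$;*

*(c) $2H\delta=\gamma-1$ and $\rho\le\kappa_c(H,\gamma)\,\eta^{1/(2H)}$.*

*Proof.* The drift in Proposition 4.1 is $\theta-\lambda x+\rho\eta x^{\gamma+\delta}$. For $\gamma>1$, apply Theorem 4.1 to this drift and to $b$, noting that $\bar\kappa\ge0$ and $p-\gamma=(\gamma-1)/(2H)$. For $\gamma=1$, apply Theorem 4.2. ∎

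### 5.2 Rough $3/2$ model

Take $b(x)=\omega x-\theta x^2$, $\sigma(x)=\eta x^{3/2}$ and $v(x)=\sqrt x$, with $\omega,\theta\in\mathbb R$ and $\eta>0$. For $H=\frac12$ the martingale property depends on $\theta$, $\eta$ and $\rho$ (Bernard, Cui and McLeish (2017)). In the rough case only $H$ matters.

**Proposition 5.2.** *If $\frac16\le H<\frac12$, the variance does not explode and $S$ is a martingale, for all parameters. If $H<\frac16$, the variance explodes with positive probability on every horizon, for all parameters.*

*Proof.* The drifts $b$ and $b+\rho\eta x^2$ are $O(x^2)$ at infinity, while $p=\frac32+\frac1{4H}>2$. Moreover $\frac32\le\gamma_*$ exactly when $H\ge\frac16$. In that case apply Theorem 4.1(iii) and Proposition 4.1. Otherwise $\bar\kappa<0$, and Theorem 4.1(ii) applies. ∎

### 5.3 Rough log-normal model with quadratic drift

Take $b(x)=(\kappa_1+\kappa_2x)(\theta-x)$, $\sigma(x)=\eta x$ and $v(x)=x$, with $\kappa_1,\kappa_2\ge0$ and $\theta,\eta>0$. Sepp and Rakhmonov (2026) prove that $S$ is a martingale when $\rho\eta\le\kappa_2$. The converse below is their Conjecture 4.5.

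**Proposition 5.3.** *If $\rho\eta>\kappa_2$, then $S$ is strict.*

*Proof.* The volatility does not explode, by Theorem 4.2(i). The drift in Proposition 4.1 has leading term $(\rho\eta-\kappa_2)x^2$, so Theorem 4.2(ii) applies to it. ∎

### 5.4 Quadratic rough Heston model

In the model of Gatheral, Jusselin and Rosenbaum (2020) the factor is real-valued:

$$X=z-\lambda K*X+\eta K\star v(X),\qquad v(x)^2=a_0+a_1(x-a_2)^2.$$

Here $z$ is a continuous function, $\lambda,a_2\in\mathbb R$ and $a_0,a_1,\eta>0$. The price follows (4.1), with $\rho=1$ in the original model. Guyon, Jeannin and Jourdain (2026) prove the following for smooth kernels.

**Proposition 5.4.** *If $\rho\ne0$, then $S$ is strict.*

*Proof.* The coefficients are Lipschitz, so $X$ does not explode, and the proof of Proposition 4.1 applies. Replacing $(X,W)$ by $(-X,-W)$ if necessary, assume $\rho>0$.

Suppose that the solution $\tilde X$ with drift $-\lambda x+\rho\eta v(x)^2$ is a.s. finite on $[0,T]$. Since $1/v$ is bounded, an equivalent change of measure adds any constant $\Lambda$ to this drift. Under the new measure, apply (3.6) to the martingale part of $L*(\tilde X-z)$, with $\varepsilon=\rho/\eta$. With positive probability,

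$$\big(L*(\tilde X-z)\big)_t\ge\Lambda t-1+\int_0^t(c\tilde X_s^2-C)\,ds\quad\text{for all }t\le T,$$

where $c,C$ do not depend on $\Lambda$. Integrate over $[0,T]$ and use

$$\ell(T-s)|\tilde X_s|\le c(T-s)\tilde X_s^2+C(T-s)^{1-2\alpha}.$$

The last term is integrable because $\alpha<1$. Thus $\Lambda T^2/2$ is bounded independently of $\Lambda$, a contradiction. ∎

### 5.5 Summary of the examples

| Model | No explosion of the volatility | $S$ is a martingale |
|---|---|---|
| Power-law, $1\le\gamma\le\gamma_*$ | always | iff (a), (b) or (c) of Proposition 5.1 |
| $3/2$ | iff $H\ge1/6$ | whenever $H\ge1/6$ |
| Log-normal with quadratic drift | always | iff $\rho\eta\le\kappa_2$ |
| Quadratic rough Heston | always | iff $\rho=0$ |

*Table 2: The four models for $0<H<1/2$.*

## 6 Concluding remarks

Theorems 4.1 and 4.2 decide explosion of (1.1) for every pair of power coefficients with exponents at least one, and for the more general drifts stated there. They do not give an integral test for an arbitrary $\sigma$, and they do not address the boundary at $0$. The constant $\kappa_c$ is explicit only at $\gamma=\gamma_*$. It remains open to compute it elsewhere, and to decide whether it is unchanged when $\sigma$ is only asymptotic to a power.

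## Appendix A: Proofs of the lemmas in Section 2.1

### A.1 Proof of Lemma 2.1

Condition on $\mathcal F_0$, so that the sources are deterministic. Up to $\tau=\zeta_k\wedge\zeta_k'\wedge T$, the difference $X-X'$ agrees with the solution of a linear equation

$$\Delta=K*(e+\phi\Delta)+K\star(\chi\Delta).$$

Here $e=f-f'+b(X')-b'(X')\ge0$, and $\phi,\chi$ are the bounded difference quotients of $b,\sigma$. All three are set to zero after $\tau$.

Let $\Delta^n$ solve the same equation with kernel $K_n=K(\cdot+1/n)$. Since $K_n\le K$, these equations are uniform contractions for the norm $(\mathbb E\int_0^Te^{-\Lambda t}\Delta_t^2\,dt)^{1/2}$ when $\Lambda$ is large. As $K_n\to K$ in $L^2[0,T]$, we have $\Delta^n\to\Delta$ in this norm.

By Theorem 5.5.4 of Gripenberg, Londen and Staffans (1990), a non-zero, locally integrable, completely monotone kernel has a resolvent of the first kind that is a point mass at $0$ plus a completely monotone function. Thus $\varepsilon_nK_n+K_n*\Theta_n=1$, with $\varepsilon_n=1/K_n(0)$ and $\Theta_n$ non-increasing. Differentiating this identity shows that $\Theta_n\in C^1[0,\infty)$. Convolving the equation for $\Delta^n$ with the resolvent gives

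$$\varepsilon_n\,d\Delta^n=\big(e+(\phi-\Theta_n(0))\Delta^n+|\Theta_n'|*\Delta^n\big)dt+\chi\Delta^n\,dW,\qquad\Delta_0^n=0.$$

By variation of constants there is a continuous positive process $\mathcal E$ with

$$\Delta_t^n=\varepsilon_n^{-1}\mathcal E_t\int_0^t\mathcal E_s^{-1}\big(e+|\Theta_n'|*\Delta^n\big)_s\,ds.$$

Pathwise, this is a linear Volterra equation with a bounded non-negative kernel and non-negative data. Its Neumann series shows that $\Delta^n\ge0$. Hence $X'\le X$ on $[0,T]\cap[0,\zeta\wedge\zeta')$.

The choice $f'=0$, $b'=b-b(0)$ has solution $X'=0$, which proves non-negativity. Finally, $0\le X'\le X$ prevents $X'$ from exploding before $X$ on $[0,T]$. ∎

### A.2 Proof of Lemma 2.2

Extend $I=K\star\varphi$ and $K$ by zero to negative times. We have $\|K(\cdot+u)-K\|_{L^2(\mathbb R)}=Cu^H$. The Burkholder–Davis–Gundy and Young inequalities give

$$\mathbb E\int_{\mathbb R}|I_{t+u}-I_t|^q\,dt\le Cu^{qH}\,\mathbb E\int|\varphi|^q\,ds.$$

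Since $K^2\mathbf 1_{(0,1]}\in L^1$ and $K^2\mathbf 1_{(1,\infty)}\in L^{q/2}$, the same inequalities bound $\mathbb E\int|I_t|^q\,dt$ by the right side of (2.4). Now (2.4) follows from the Sobolev embedding $W^{\theta,q}(\mathbb R)\subset L^\infty(\mathbb R)$ with $1/q<\theta<H$.

For (2.5), rescale time by $r=A/B^2$ and divide $\varphi$ by $B$. This reduces to $A=B=1$ and divides $I$ by $Br^H=B^{1-2H}A^H$. Apply (2.4) for large $q$, and Jensen's inequality for the remaining $q$. ∎
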